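# TriDit: Simulating Qubit-Qudit Hybrid Quantum Systems at the Matrix Multiplication Exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Classical simulators of hybrid qubit-qudit circuits usually pay for the whole Hilbert space. We present **TriDit**, a deterministic exact algorithm that pays only for the non-Clifford gates and for the entanglement that the Clifford gates create among them. The wires may have any dimensions, and the non-Clifford gates may be arbitrary.

Given a decomposition tree of Schmidt-rank width $\chi$, TriDit computes an amplitude or a marginal probability in $\chi^{\omega/2+\varepsilon}$ operations, apart from polynomial factors and reading the gates. Here $\omega$ is the matrix multiplication exponent. We prove that $\omega/2$ is optimal among arithmetic algorithms. With the recent bound $\omega\le 9/4$, qubit simulation at rank-width $R$ improves from $4^R$ to $2^{(9/8+\varepsilon)R}$. For $t$ arbitrary diagonal one-qudit gates of fixed dimension $d$, an amplitude or an exact sample costs $d^{(3/8+\varepsilon)t}$, and an exact marginal probability costs $d^{(6/11+\varepsilon)t}$.

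## 1 Introduction

Many quantum devices offer more than two levels per site, and useful circuits mix sites of different dimensions. The QuDiet simulator of Chatterjee et al. [1] handles such circuits by building a Kronecker product for each layer and multiplying the results in sparse form. Its matrices have side $\Delta=\prod_i d_i$, the product of the wire dimensions, whichever gates are used.

Better guarantees come from treating Clifford gates as free, and two methods do so. Stabilizer decompositions [2, 3] give a cost exponential in the number $t$ of non-Clifford gates. The best proved rates we know are due to Tang et al. [4]: below $2^{0.39t}$ for qubit rotations through one common angle, and below $3^{0.471t}$ for qutrit $T$ gates. Rank-width methods [5, 6, 7] contract a graph state along a tree. On qubits their general bound is $4^R$ at width $R$ [6, 7], and they give $2^{t/2}$ for arbitrary angles [6].

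We show that each step of such a contraction is a batch of small matrix products, for every mixture of dimensions. This yields:

- An exact simulator of cost $\chi^{\omega/2+\varepsilon}$ at width $\chi$, where the earlier qubit bound was $\chi^2$ (Theorem 1). Schoolbook matrix multiplication already gives $\chi^{3/2}$.
- Bounds for amplitudes, samples and marginals that assume nothing about the Clifford gates (Theorem 2).
- A matching arithmetic lower bound (Theorem 3).

Several ingredients are known. Tripartite stabilizer states split into GHZ states and EPR pairs. This was shown for qubits by Bravyi, Fattal and Gottesman [8], for squarefree dimensions by Looi and Griffiths [9], and for all dimensions by Wong and Jiang [10]. Liu and Zhou [11] use this normal form, together with matrix multiplication tensors, to prove *lower* bounds on stabilizer rank. Dorn [12] and Włodarczyk [13] used fast matrix multiplication in dynamic programming over graph decompositions, the latter through Clifford algebras. Our contribution is a normal form over all finite abelian groups whose local basis changes take nearly linear time, and the optimal simulator built on it.

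Section 2 fixes notation. Section 3 describes TriDit and proves it correct. Section 4 derives the remaining bounds and compares them with other work, including the limits of that comparison. Sections 5 and 6 give open problems and conclusions. The paper is theoretical and reports no experiments.

## 2 Preliminaries

### 2.1 Higher-dimensional quantum circuits

#### 2.1.1 Qudits and stabilizer vectors

A register has its basis indexed by a group $G=\mathbb Z_{d_1}\times\dots\times\mathbb Z_{d_n}$. Its *phase space* is $\Omega=G\times\widehat G$, written additively, where $\widehat G$ is the character group. The Weyl operator with *label* $(x,\eta)$ is
$$W(x,\eta)|g\rangle=\eta(g)|g+x\rangle .$$
The product $W(v)W(v')$ is a phase times $W(v+v')$, and
$$W(v)W(v')=[v,v']\,W(v')W(v),\qquad [(x,\eta),(x',\eta')]=\eta(x')/\eta'(x).$$
This pairing is alternating and nondegenerate. Hence subgroups satisfy $|A||A^\perp|=|G|^2$, $A^{\perp\perp}=A$ and $(A\cap B)^\perp=A^\perp+B^\perp$. A subgroup is *isotropic* if $A\subseteq A^\perp$, and *Lagrangian* if $A=A^\perp$.

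A *lift* of an isotropic subgroup $B$ is a homomorphism $b\mapsto\hat b$ in which $\hat b$ is a multiple of $W(b)$. Weyl operators with nonzero label are traceless, so
$$\Pi_B=\frac1{|B|}\sum_{b\in B}\hat b$$
is an orthogonal projector of rank $|G|/|B|$. A lifted Lagrangian therefore fixes exactly one line. A nonzero vector on that line is a *stabilizer vector*, and a list of generators $\hat s$ is a *tableau* for it. This formalism is standard [14], and we record what we need.

**Lemma 1.** Let $e$ be a stabilizer vector with Lagrangian $L$, and let $H$ be the projection of $L$ to $G$.

1. The vectors $W(v)e$, with one $v$ from each coset of $L$, form an orthogonal basis.
2. The support of $e$ is the set of basis states fixed by all diagonal operators of the lift, and it is a coset of $H$. The ratio of any two nonzero entries is a phase that can be read from the tableau.
3. Any lift of a subgroup $B$ of a Lagrangian extends to that Lagrangian.

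*Proof.* (1) These $|G|$ vectors are joint eigenvectors of the lift, with distinct systems of eigenvalues.

(2) Since $L=L^\perp$, its diagonal labels are the characters trivial on $H$. They confine the support to one coset of $H$. An operator of the lift with shift $h$ relates $e(g+h)$ to $e(g)$ by a phase.

(3) Add generators one at a time. If $v$ has order $k$ modulo $B$, then $W(v)^k=c\,\widehat{kv}$ for some phase $c$. Put $\hat v=c^{-1/k}W(v)$. ∎

Now let $S\subseteq\Omega\oplus\Omega'$ be a Lagrangian for $G\times G'$. For a subgroup $X\subseteq\Omega'$, put
$$S[X]=\{v\in\Omega:(v,x)\in S\text{ for some }x\in X\}.$$
Then
$$S[X]^\perp=S[X^\perp].\tag{1}$$
Indeed, $v\perp S[X]$ holds exactly when $(v,0)$ lies in $(S\cap(\Omega\oplus X))^\perp=S+(0\oplus X^\perp)$.

If $\varphi$ is a stabilizer vector for $S$ and $S_0=S[0]$, the partial trace of $|\varphi\rangle\langle\varphi|=\|\varphi\|^2\,\Pi_S$ is
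$$\operatorname{Tr}_{G'}|\varphi\rangle\langle\varphi|=\frac{\|\varphi\|^2}{|G|}\sum_{s\in S_0}\hat s.\tag{2}$$
So $\varphi$ has Schmidt rank $|G|/|S_0|$, and its nonzero Schmidt coefficients are equal.

#### 2.1.2 Generalized quantum gates

Let $D$ be the least common multiple of the wire dimensions. A *quadratic phase* is a function $\xi(g)=\exp(2\pi i\,p(g)/2D)$ that is well defined on the group, where $p$ is an integer polynomial of degree at most two. We use two kinds of gate.

**Clifford gates.** These are the Fourier gates $F_d^{\pm1}$ and the diagonal gates given by quadratic phases. Their products include $Z_d$, the shifts $X_{+a}=F_d^{-1}Z_d^aF_d$, and the SUM gates.

**Resource gates.** Any other gate is given by a table, and its *volume* is the size of that table. A diagonal gate on a space of dimension $q$ has volume $q$. A general gate has volume $q^2$.

The generalized CNOT of [1] shifts a target of dimension $d'$ when its control equals $d-1$. It becomes diagonal after conjugation by $F_{d'}$, so it counts as one resource gate of volume $dd'$.

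We write $t$ for the number of resource gates and $m_1,\dots,m_t$ for their volumes. Put $m=\max_j m_j$ and $M=\prod_j m_j$.

### 2.2 Classical simulation of a higher-dimensional circuit

The input is a basis state, and values are prescribed for some of the output wires. We want their probability, or the amplitude if all wires are prescribed.

We count exact complex arithmetic operations, with roots of unity and square roots of integers available, together with bit operations on group elements. Let $\ell$ be the input length *without the tables*, with dimensions written in binary. The notation $\widetilde O$ hides a fixed polynomial in $\ell$.

We use four known tools.

- **Group computations.** Sums, intersections and orthogonal complements of subgroups, cyclic decompositions of quotients, and solutions of linear congruences take polynomial time by Smith normal form [14]. Every phase in a lift is a $2D$-th root of unity, because $W(v)^{2D}=I$. Tableau manipulations, including those of Lemma 1, thus take polynomial time.
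- **Gauss sums.** For a quadratic $p\in\mathbb Z[x_1,\dots,x_k]$, the sum $\sum_{x\in\mathbb Z_N^k}e^{2\pi i p(x)/N}$ can be evaluated exactly in time polynomial in $k$ and $\log N$ [15].
- **Fourier transforms.** The transform on a finite abelian group $H$ takes $O(|H|\log|H|)$ operations [16].
- **Matrix multiplication.** We fix $\tau\in(2,3]$ for which a Strassen-type recursion multiplies $k\times k$ matrices in $O(k^\tau)$ operations and $O(k^2)$ memory. One may take $\tau=3$, $\tau=\log_27$ [17], or any $\tau>\omega$. It is known that $\omega<2.3714$ [18], and recent preprints prove $\omega\le9/4$ over $\mathbb C$ [19, 20].

## 3 TriDit: A Hybrid Simulator Built on Three-Party Contractions

### 3.1 High level architecture

A *quadratic sum* is a function $\varphi(x)=c\sum_{y\in Y}\xi(x,y)$, where $\xi$ is a quadratic phase and $c$ is the square root of a positive rational. Section 3.2 writes the output of a circuit as
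$$\Psi(o)=\sum_{k_1,\dots,k_t}\varphi(k_1,\dots,k_t,o)\prod_{j=1}^t f_j(k_j).\tag{3}$$
Here $f_j:K_j\to\mathbb C$ is the table of gate $j$, the group $O$ indexes the unprescribed outputs, and $\varphi$ is a quadratic sum. The probability we want is $\|\Psi\|^2$.

Call $K_1,\dots,K_t,O$ the *legs* of $\varphi$. A *decomposition tree* has the legs as its leaves, and its internal nodes have degree three. Each edge splits the legs into two sets, and its *rank* is the Schmidt rank of $\varphi$ across that split. The *width* $\chi$ is the largest rank of an edge.

**Theorem 1.** Given a quadratic sum $\varphi$, tables $f_j$ of sizes $m_j$, and a decomposition tree of width $\chi$, one can compute $\|\Psi\|^2$ deterministically in
$$\widetilde O\Big(\chi^{\tau/2}+\sum_j m_j\Big)$$
operations and $\widetilde O(\chi+\sum_j m_j)$ memory. If $O$ is trivial, the same bounds hold for the amplitude $\Psi$, including its phase.

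TriDit merges two leaves at a time. It splits off a three-leg stabilizer vector, rewrites that vector as a batch of matrix products, and evaluates the products. Scalars are ignored until the end.

### 3.2 The quantum circuit

Give a variable to each wire segment, where a new segment starts after each non-diagonal gate. Every Clifford gate then contributes a quadratic phase and a normalizing constant. The identity
$$\mathbf 1[y=k]=\frac1d\sum_{z\in\mathbb Z_d}e^{2\pi i z(y-k)/d}$$
fixes the inputs and the prescribed outputs. It also copies the arguments of each table to $k_j$, and the remaining outputs to $o$. Summing over all other variables gives (3).

**Lemma 2.** A quadratic sum $\varphi$ on $G$ is zero or a stabilizer vector. In polynomial time we can decide which. In the second case we can find a tableau, a point $x_0$ of the support, and $\varphi(x_0)$.

*Proof.* The function $\beta(g,h)=\xi(g+h)\xi(0)/(\xi(g)\xi(h))$ is a character in each argument. For every $h\in G\times Y$, the operator
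$$\frac{\xi(h)}{\xi(0)}\,W\big(h,\beta(\cdot,h)\big)$$
fixes $\xi$. The labels of these operators form a Lagrangian $S$.

Summation over $Y$ is invariant under shifts of $Y$. So each of these operators that acts on $Y$ by a pure shift induces an operator on $G$ that fixes $\varphi$. The induced labels form $S[X]$ with $X=Y\times\{1\}$. Since $X=X^\perp$, equation (1) shows that $S[X]$ is Lagrangian. If $\varphi\ne0$, we have a tableau.

Next form generators for the diagonal operators, and solve the congruences of Lemma 1(2). If there is no solution, then $\varphi=0$. Otherwise take a solution $x_0$. By that lemma, $\varphi\neq0$ exactly when $\varphi(x_0)\ne0$. Letting each summation variable range over $\mathbb Z_{2D}$ multiplies $\varphi(x_0)$ by a known integer and turns it into a Gauss sum. ∎

### 3.3 Representation of states across a cut

**Lemma 3.** Let $\psi$ be a stabilizer vector on $G\times G'$ of Schmidt rank $r$. There are a group $Q$ of order $r$ and stabilizer vectors $J$ on $G\times Q$ and $\psi'$ on $Q\times G'$ such that
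$$\psi(x,y)=\sum_{q\in Q}J(x,q)\,\psi'(q,y),$$
and the matrix $J$ is an isometry. Tableaux of $J$ and $\psi'$ can be computed from one of $\psi$ in polynomial time.

*Proof.* Let $S$ be the Lagrangian of $\psi$, and let $S_0=S[0]$. By (1), the projection of $S$ to $\Omega$ is $S_0^\perp$. The group $E=S_0^\perp/S_0$ has order $r^2$ and a nondegenerate pairing.

Choose $u\in E$ of maximal order $k$. The character $[\cdot,u]$ has order $k$, so some $v$ has $[v,u]=e^{2\pi i/k}$. Then $\langle u,v\rangle\cong\mathbb Z_k^2$ is nondegenerate and splits off as an orthogonal summand. Repeating gives pairs $u_i,v_i$ of orders $k_i$. Represent them in $S_0^\perp$, and put $Q=\prod_i\mathbb Z_{k_i}$. Then $|Q|=r$.

Let $\mathcal C$ be the range of $\Pi_{S_0}$, which has dimension $r$. The operators $W(u_i)$ and $W(v_i)$ preserve $\mathcal C$, and their $k_i$-th powers are scalars on it. Rescale them to $X_i$ and $Z_i$ so that these scalars equal one. On $\mathcal C$ they obey the relations of the shift and clock operators $X_i^Q,Z_i^Q$ of $Q$.

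Take a unit vector $e\in\mathcal C$ fixed by every $Z_i$. It is obtained by applying suitable powers of the $X_i$ to a joint eigenvector. Define $J|q\rangle=\prod_iX_i^{q_i}e$. This is an isometry onto $\mathcal C$, with $X_iJ=JX_i^Q$ and $Z_iJ=JZ_i^Q$. As a vector, $J$ is fixed by
$$\hat s\otimes I\quad(s\in S_0),\qquad X_i\otimes\overline{X_i^Q},\qquad Z_i\otimes\overline{Z_i^Q}.$$
These labels generate a group of order $|S_0|r^2=|G||Q|$, so we have a tableau of $J$.

Put $\psi'=(J^\dagger\otimes I)\psi$. By (2), $\psi=(J\otimes I)\psi'$. Each generator of the tableau of $\psi$ acts on $G$ with a label in $S_0^\perp$. That action is a known phase times a word in the $X_i$, the $Z_i$ and the lift of $S_0$. Moving the word through $J$ gives an operator that fixes $\psi'$. The induced map on $S$ has kernel $S_0$. Its image has order $|Q||G'|$, so we have a tableau of $\psi'$. ∎

### 3.4 Representation of a three-party state

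**Lemma 4.** Let $\psi$ be a stabilizer vector on $G_1\times G_2\times G_3$. There are index sets $I_0,I_{12},I_{23},I_{13}$ such that
$$\psi\ \propto\sum_{z\in I_0}\ \sum_{u\in I_{12}}\ \sum_{v\in I_{23}}\ \sum_{w\in I_{13}}a_{zwu}\otimes b_{zuv}\otimes c_{zvw}.\tag{4}$$
The $a$'s are phase multiples of Weyl operators applied to one stabilizer vector $e_1$, and their labels are distinct modulo its Lagrangian. The same holds for the $b$'s with some $e_2$, and for the $c$'s with some $e_3$. Tableaux of the $e_i$, and the label and phase for any given index, are computable in polynomial time.

*Proof.* Let $S\subseteq\Omega_1\oplus\Omega_2\oplus\Omega_3$ be the Lagrangian of $\psi$, and let $\pi_i$ be the projections. For $\{i,j,k\}=\{1,2,3\}$ put
$$S_{ij}=S\cap(\Omega_i\oplus\Omega_j),\qquad A_{ij}=\pi_i(S_{ij}).$$
By (1), $A_{ij}^\perp=A_{ik}$ inside $\Omega_i$.

*Step 1: local Lagrangians.* For $s,s'\in S_{ij}$ we have $[\pi_is,\pi_is'][\pi_js,\pi_js']=1$. Choose a maximal subgroup $T_{ij}=T_{ji}$ of $S_{ij}$ on which the first factor is trivial, and hence also the second. Greedy enlargement finds one in at most $\log_2|S|$ steps. Put $B_{ij}=\pi_i(T_{ij})$. Maximality says that
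$$s\in S_{ij}\ \text{ and }\ \pi_is\perp B_{ij}\quad\Longrightarrow\quad s\in T_{ij}.\tag{5}$$
In particular $A_{ij}\cap B_{ij}^\perp=B_{ij}$, and so $A_{ij}\cap A_{ik}\subseteq B_{ij}$.

The group $L_i=B_{ij}+B_{ik}$ is isotropic, because $A_{ij}\perp A_{ik}$. Suppose $p\perp L_i$. Then $p$ lies in $(A_{ij}\cap A_{ik})^\perp=A_{ij}+A_{ik}$. Write $p=p'+p''$ accordingly. Both $p$ and $p''$ are orthogonal to $B_{ij}$, so $p'\in B_{ij}$. Likewise $p''\in B_{ik}$. Thus $L_i$ is Lagrangian.

*Step 2: a product vector.* Let $L=L_1\oplus L_2\oplus L_3$. Restrict the lift of $S$ to $S\cap L$, and extend it to $L$ by Lemma 1(3). The resulting unit stabilizer vector is a product $e=e_1\otimes e_2\otimes e_3$, where $e_i$ has Lagrangian $L_i$.

For $s\in S$, the value $\langle e|\hat s|e\rangle$ is one if $s\in L$ and zero otherwise. Hence $\Pi_Se\neq0$, and
$$\psi\ \propto\sum_{s\in S/(S\cap L)}\hat s\,e.\tag{6}$$

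*Step 3: indices.* Let $I_0$ be a set of coset representatives for $S/(S_{12}+S_{23}+S_{13})$. Let $I_{ij}$ be one for $S_{ij}/T_{ij}$. We claim that the map
$$(z,w,u)\longmapsto\pi_1(z+u+w)+L_1$$
is injective on $I_0\times I_{13}\times I_{12}$.

Suppose $(z,w,u)$ and $(z',w',u')$ have the same image. Then $\pi_1(z-z')\in A_{12}+A_{13}$, so some $s\in S_{12}+S_{13}$ has $\pi_1(z-z'-s)=0$. This means $z-z'-s\in S_{23}$, and hence $z=z'$. It follows that
$$\pi_1(u-u')\in L_1+A_{13}\subseteq B_{12}^\perp .$$
By (5), $u=u'$. Symmetrically $w=w'$. The same argument applies at parties 2 and 3.

The sums $z+u+v+w$ are therefore distinct modulo $S\cap L$. They also cover every coset, because each $T_{ij}$ lies in $S\cap L$. So they can serve as the representatives in (6).

*Step 4: factorization.* Write the four operators as tensor products of phased Weyl operators:
$$\hat z=z_1\otimes z_2\otimes z_3,\quad \hat u=u_1\otimes u_2\otimes I,\quad \hat v=I\otimes v_2\otimes v_3,\quad \hat w=w_1\otimes I\otimes w_3 .$$
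The term $\hat z\hat u\hat v\hat w\,e$ of (6) is then the tensor product of
$$a_{zwu}=z_1u_1w_1e_1,\qquad b_{zuv}=z_2u_2v_2e_2,\qquad c_{zvw}=z_3v_3w_3e_3 .$$
Step 3 shows that the labels are distinct as required. ∎

By Lemma 1(1), each of the three families is orthonormal. The Schmidt rank of party $i$ against the other two is therefore
$$r_i=|I_0|\,|I_{ij}|\,|I_{ik}|.\tag{7}$$

### 3.5 Acceleration

The basis changes in (4) are dense in general, but they can be applied quickly.

**Lemma 5.** Let $e$ be a stabilizer vector on $G$ with Lagrangian $L$, given by a tableau. Consider a matrix whose columns are known phase multiples of vectors $W(v)e$, with labels distinct modulo $L$. Up to one overall scalar, this matrix and its transpose can be applied in $\widetilde O(|G|)$ operations.

*Proof.* By Lemma 1(2), we can tabulate $e$ on its support $g_0+H$, scaled so that $e(g_0)=1$. Choose one shift $x$ from each coset of $H$. Choose one character $\eta$ of $G$ extending each character of $H$. The $|G|$ labels $(x,\eta)$ represent all cosets of $L$.

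For any vector $f$,
$$\sum_g f(g)\,\big(W(x,\eta)e\big)(g)=\eta(g_0)\sum_{h\in H}\eta(h)\,e(g_0+h)\,f(g_0+h+x).$$
For fixed $x$, the right side is a Fourier transform on $H$ with diagonal scalings before and after. All $|G|$ values therefore cost $|G|/|H|$ such transforms. The transposed map has the same form.

Each given column is a phase times one of the vectors $W(x,\eta)e$. Reducing its label modulo $L$ identifies which one, and comparing one nonzero entry gives the phase. ∎

**Lemma 6.** Let $\psi$ be a stabilizer vector on $G_1\times G_2\times G_3$, given by a tableau. Let $r_{\min}$ and $r_{\max}$ be the least and greatest of $r_1,r_2,r_3$. Given $f_1$ and $f_2$, the vector
$$h(x_3)=\sum_{x_1,x_2}\psi(x_1,x_2,x_3)f_1(x_1)f_2(x_2)$$
can be computed, up to a nonzero scalar independent of $f_1$ and $f_2$, in
$$\widetilde O\big(|G_1|+|G_2|+|G_3|+r_{\max}\,r_{\min}^{\tau/2-1}\big)$$
operations and $\widetilde O(|G_1|+|G_2|+|G_3|)$ memory.

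*Proof.* Use Lemma 5 to compute all entries
$$A_z[w,u]=a_{zwu}^{\mathsf T}f_1,\qquad B_z[u,v]=b_{zuv}^{\mathsf T}f_2 .$$
By (4),
$$h\ \propto\sum_{z,w,v}(A_zB_z)[w,v]\;c_{zvw}.$$
Once the products $A_zB_z$ are known, Lemma 5 evaluates this sum.

Let $\mu\le\mu'\le\mu''$ be the sizes of $I_{12},I_{23},I_{13}$ in sorted order. Cutting the matrices into $\mu\times\mu$ blocks, all the products cost $O(|I_0|\,\mu'\mu''\mu^{\tau-2})$. By (7), $|I_0|\mu'\mu''=r_{\max}$ and $\mu^2\le r_{\min}$. Every array has $O(r_{\max})$ entries. ∎

### 3.6 Output

*Proof of Theorem 1.* Apply Lemma 2, and return zero if $\varphi=0$. By adding trivial legs we may assume $t\geq2$. Root the tree at $O$.

We maintain a tree, a tableau of a stabilizer vector $\psi$ on its leaves, and a vector at every leaf other than $O$. Three properties hold throughout:

- Contracting $\psi$ with these vectors gives $\Psi$, up to a nonzero scalar independent of the tables.
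- Every edge has rank at most $\chi$.
- Every leaf other than $O$ is an original $K_j$ or has order at most $\chi$.

Take two sibling leaves $G_1,G_2$. Apply Lemma 3 with $G=G_1\times G_2$. This gives $J$ on $G_1\times G_2\times Q$, with $|Q|\le\chi$, and a remainder $\psi'$.

The matrix $\psi'$ has full row rank, so $J$ is obtained from $\psi$ by a linear map on the remaining legs. The ranks of $J$ at $G_1$ and at $G_2$ are thus at most those of $\psi$. All three ranks of $J$ are at most $\chi$, and Lemma 6 contracts $J$ with the two leaf vectors in $\widetilde O(|G_1|+|G_2|+\chi^{\tau/2})$ operations.

Replace the two leaves by the leaf $Q$, which carries the result, and replace $\psi$ by $\psi'$. The remaining edge ranks are unchanged, because $J$ is an isometry acting on one side of each split.

After $t-1$ steps we hold a vector $h$ on a group $Q$, and a stabilizer vector on $Q\times O$ of Schmidt rank $|Q|$. By (2), the rows of the latter are orthogonal and have equal norms. Hence $\|\Psi\|^2=\kappa\|h\|^2$, with $\kappa>0$ independent of the tables. If $O$ is trivial, then so is $Q$, and $\Psi=\kappa'h$ with $\kappa'\ne0$.

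To find the constant, let $(k^0,o^0)$ be the support point from Lemma 2. Run the same computation with each $f_j$ replaced by the indicator of $k_j^0$. The true output is then $\varphi(k^0,\cdot)$. If $O$ is trivial, this is the known nonzero value. In general, Lemma 1(2) gives its squared norm as
$$|\varphi(k^0,o^0)|^2\cdot|\{o:(0,o)\in H\}|,$$
where $H$ is the subgroup whose coset supports $\varphi$. One division determines $\kappa$ or $\kappa'$. ∎

### 3.7 Example workflow

A familiar special case shows the saving. Take $G_i=\mathbb Z_d^2$, put $\zeta=e^{2\pi i/d}$, and consider the twisted convolution
$$h(x,y)=\sum_{x_1+x_2=x}\ \sum_{y_1+y_2=y}\zeta^{y_1x_2}f_1(x_1,y_1)f_2(x_2,y_2).$$
All three ranks equal $\chi=d^2$, and the direct sum has $d^4=\chi^2$ terms in total.

Let $W(x,y)|g\rangle=\zeta^{yg}|g+x\rangle$. Form $A=\sum f_1(x,y)W(x,y)$, and form $B$ from $f_2$ in the same way. Each takes $d$ Fourier transforms of length $d$. Then $AB=\sum h(x,y)W(x,y)$, and $d$ inverse transforms recover $h$. The total cost is $O(d^\tau)=O(\chi^{\tau/2})$. Lemma 4 finds such matrices for every three-party stabilizer vector.

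## 4 Analysis and Discussion

### 4.1 Circuits with arbitrary Clifford gates

The next result needs no decomposition tree as input.

**Theorem 2.** For any hybrid circuit:

1. An amplitude can be computed in $\widetilde O(m\,M^{\tau/6})$ operations. If all volumes are equal and $3$ divides $t$, the factor $m$ can be omitted.
2. Any marginal probability can be computed in $\widetilde O(m\,M^{2\tau/(6+\tau)})$ operations.
3. An exact sample can be drawn with at most $q$ amplitude computations per gate, each within the bound $\widetilde O(mM^{\tau/6})$. Here $q$ is the largest dimension on which a non-diagonal gate acts.

*Proof.* Assume $\varphi\neq0$. Let $r$ be the rank of the leg $O$, and suppose first that $r\le\sqrt M$.

Give $O$ weight $r$, and give $K_j$ weight $m_j$. The weight of a set of legs is the product of their weights, and it bounds the rank of that set. Put $O$ in one of three bins. Then add each $K_j$ in turn to a lightest bin.

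If the heaviest bin contains only $O$, its weight is $r\le(Mr)^{1/3}$. Otherwise its weight is $Nm_j$, where $K_j$ was added last. Every bin then has weight at least $N$, so $N^3m_j\le Mr$. In both cases all bins have weight at most $m^{2/3}(Mr)^{1/3}$.

Build any binary tree on each nonempty bin, and join these trees. Every edge has one side inside a single bin. Since $\tau\le3$, Theorem 1 gives the cost
$$\widetilde O\big(m\,(Mr)^{\tau/6}\big).\tag{8}$$
For an amplitude we have $r=1$. With equal volumes and $3\mid t$, each bin has weight exactly $M^{1/3}$. This proves (1).

For large $r$ we sum over a stabilizer group, as Pashayan et al. [21] do for qubits. Apply (2) with $G=\prod_jK_j$ and $f=\bigotimes_jf_j$:
$$\|\Psi\|^2=\frac{\|\varphi\|^2}{M}\sum_{s\in S_0}\langle\bar f|\hat s|\bar f\rangle,\qquad |S_0|=M/r .$$
The norm of $\varphi$ is known from Lemmas 1 and 2. Each term is a product of $t$ sums of length at most $m$. The cost is $\widetilde O(mM/r)$.

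Use this method when $r\ge M^{(6-\tau)/(6+\tau)}$, and use (8) otherwise. The threshold is at most $\sqrt M$, because $\tau\ge2$. Both costs are $\widetilde O(mM^{2\tau/(6+\tau)})$, which proves (2).

For (3) we use the sampler of Bravyi, Gosset and Liu [22]. Keep a basis string distributed as a measurement after the current prefix of the circuit. A diagonal gate does not change this distribution. Any other gate preserves the marginal on the wires it does not touch. It therefore suffices to resample its own wires conditionally on the rest. This needs at most $q$ amplitudes of the new prefix, whose total volume is at most $M$. ∎

### 4.2 Optimality

**Theorem 3.** Suppose that every circuit has an arithmetic program over $\mathbb C$ that computes its amplitude from the table entries, for all unitary choices of the gates.

1. If the programs have size $\widetilde O(\chi^\gamma+\sum_jm_j)$ with $\gamma\geq1$, then $\gamma\ge\omega/2$.
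2. If they have size $\widetilde O(M^\gamma)$ whenever the volumes are equal and $3\mid t$, then $\gamma\ge\omega/6$.

*Proof.* Take three qudits of dimension $d$ in the state $|000\rangle$. Apply $F_d$ to each. Then apply diagonal gates with tables $A,B,C$ to the pairs $(1,2)$, $(2,3)$, $(3,1)$, and apply $F_d$ to each qudit again. The amplitude of $|000\rangle$ is
$$d^{-3}\operatorname{tr}(ABC).$$
Here $\ell=O(\log d)$, $m_j=d^2$, $\chi\le d^2$ and $M=d^6$.

The gates are unitary whenever all entries have modulus one, and such tables are Zariski dense. A program that is correct on them therefore computes $d^{-3}\operatorname{tr}(ABC)$ as a rational function.

By the Baur–Strassen theorem [23], all first partial derivatives can be computed with a constant-factor increase in size. The derivatives of the trace with respect to the entries of $C$ are the entries of $AB$. Hence $\omega\le2\gamma$ in case (1), and $\omega\le6\gamma$ in case (2). ∎

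The amplitude computation in TriDit never branches on table entries, so it is a program of this kind. The optimal exponents are thus exactly $\omega/2$ and $\omega/6$. A further preprint reports that $\omega=9/4$ [24], which would make them $9/8$ and $3/8$.

### 4.3 Comparison with state-of-the-art simulators

A graph state is a quadratic sum. Its Schmidt rank across a cut is $2$ raised to the cut-rank [5]. Theorem 1 therefore applies directly to the graph-like ZX-diagrams of [6], with $\chi=2^R$.

Table 1 lists exponents $\gamma$, rounded up. The last column holds up to an arbitrarily small $\varepsilon$.

**Table 1.** Proved exponents, omitting polynomial factors.

| Task | Cost | Earlier | $\tau=3$ | $\tau=\log_27$ | $\tau=2.3714$ | $\tau\to9/4$ |
|---|---|---|---|---|---|---|
| Amplitude at rank-width $R$ | $2^{\gamma R}$ | 2 [6, 7] | 1.5 | 1.404 | 1.186 | **1.125** |
| Amplitude, arbitrary qubit rotations | $2^{\gamma t}$ | 0.5 [6] | 0.5 | 0.468 | 0.396 | **0.375** |
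| Amplitude, qutrit $T$ gates | $3^{\gamma t}$ | 0.471 [4] | 0.5 | 0.468 | 0.396 | **0.375** |
| Amplitude, qubit $T$ gates | $2^{\gamma t}$ | 0.39 [4] | 0.5 | 0.468 | 0.396 | **0.375** |
| Exact marginal, qubit $T$ gates | $2^{\gamma t}$ | 0.78 ([4], doubled circuit) | 0.667 | 0.638 | 0.567 | **0.546** |

Only the improvement for qubit $T$ amplitudes depends on the bound $\omega\le9/4$. Every other row already improves with Strassen's algorithm.

For the gates of QuDiet, take $\tau$ close to $9/4$. A circuit with $t$ generalized CNOTs between a qubit and a qutrit then costs $\widetilde O(1.96^t)$ per amplitude. With $t$ such gates between qutrits, it costs $\widetilde O(2.28^t)$. Branching on the qubit, or on the control qutrit, gives $2^t$ and $3^t$ respectively. In all these bounds the numbers of wires and of Clifford gates enter only polynomially.

The comparison has three limits.

- TriDit uses exponential memory, about $M^{1/3}$ in Theorem 2(1), whereas the algorithms of [4] use polynomial space. The last two columns also rest on matrix multiplication algorithms with very large constants.
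- Theorem 2 is not the best choice for every gate. A qubit Toffoli gate contributes a factor $8^{3/8}>2$, which is worse than branching on one control.
- Recent preprints announce refutations of the exponential time hypothesis and of its counting version [25, 26]. We have not determined whether their methods cover circuits with arbitrarily many Clifford gates. If they do, they would give time $2^{o(t)}$ for a fixed gate set and overtake every exponent in $t$ in Table 1, ours included. Those rows should be read as a comparison with dedicated simulators. Theorem 1 is uniform in the dimensions and the tables, and by Theorem 3 no arithmetic algorithm can lower its exponent in that generality.

## 5 Future Scope

Theorem 3 uses large tables, so it leaves open the best dependence on rank-width when every resource gate acts on one qubit. We also have no lower bound matching the marginal exponent $2\omega/(6+\omega)$. On the practical side, the $\chi^{3/2}$ version needs only Fourier transforms and ordinary dense matrix products. It would be worth measuring as a backend for hybrid simulators.

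## 6 Conclusion

Contracting a three-party stabilizer vector over any finite abelian groups reduces, in nearly linear time, to a batch of matrix products. This gives an exact simulator for hybrid qubit-qudit circuits whose exponent in the Schmidt-rank width is $\omega/2$, and that exponent is optimal for arithmetic algorithms. With $\omega\le9/4$, the exponents are $9/8$ in the width, $3/8$ in the total gate volume for amplitudes and samples, and $6/11$ for marginals.
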